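\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\EE}{\mathbb E}
\newcommand{\YY}{\mathbb Y}
\newcommand{\LL}{\mathbb L}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\dot\Omega}
\newcommand{\Ga}{\Gamma}
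\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Two-phase flow in general unbounded domains]{Global solutions of the two-phase incompressible free boundary problem in general unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the motion of one or two viscous incompressible fluids with a free surface and a sharp interface, without surface tension. For $N\ge3$ we prove that small localized velocities generate global strong solutions in every uniformly regular domain of $\R^N$ which supports the Korn--Sobolev inequality. The interface is any uniformly regular hypersurface, and the jumps of density and viscosity are arbitrary. No flatness at infinity and no decay estimate for the Stokes semigroup is assumed. The result covers Lipschitz epigraphs of any slope, rounded cones, aperture domains and emulsions with infinitely many drops. We also prove a version for $N=2$, and local wellposedness in all uniformly regular domains without the usual hypothesis on the weak elliptic transmission problem. The proof combines three differential inequalities on the moving domain with an estimate showing that the dissipation of a slow flow cannot concentrate.
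\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of the problem}
Let $N\ge2$. Two immiscible fluids fill the open sets $\Om_{\pm,t}\subset\R^N$ and meet along an interface $\Ga_t$. The domain $\Om_t=\dOm_t\cup\Ga_t$, where $\dOm_t=\Om_{+,t}\cup\Om_{-,t}$, is bounded by a free surface $\Ga_{+,t}$ and a rigid wall $\Ga_-$. Each of the three hypersurfaces may be empty. We omit the index $t$ when $t=0$. The velocity $v$ and the pressure $P$ solve
\begin{equation}\label{NS}
\left\{\begin{aligned}
\eta(\pa_tv+v\cdot\nabla v)=\Di\TT(v,P),\quad \di v=0&\quad\text{in }\dOm_t,\\
\jump{\TT(v,P)n_t}=\jump v=0&\quad\text{on }\Ga_t,\\
\TT(v,P)n_t=0&\quad\text{on }\Ga_{+,t},\\
v=0&\quad\text{on }\Ga_-,\\
v|_{t=0}=v_0&\quad\text{in }\dOm,
\end{aligned}\right.
\end{equation}
and $\Ga_t$, $\Ga_{+,t}$ move with the fluid. Here $(\nabla v)_{ij}=\pa_jv_i$, $\DD(v)=\nabla v+\nabla v^\top$ and $\TT(v,P)=\mu\DD(v)-P\II$. The density $\eta$ and the viscosity $\mu$ equal positive constants $\eta_\pm,\mu_\pm$ in the two phases. The unit normal $n_t$ points out of $\Om_t$ on $\Ga_{+,t}$ and out of $\Om_{+,t}$ on $\Ga_t$, and $\jump g=g_+-g_-$.

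Without surface tension there is no restoring force on the moving surfaces. To keep them regular for all time, one aims at the bound
\begin{equation}\label{goal}
\int_0^\infty\|\nabla v(t)\|_{L_\infty}\,dt\ll1.
\end{equation}
For a bounded drop, with $v_0$ orthogonal to the rigid motions, it follows from exponential decay. This is due to Solonnikov \cite{Sol} and Shibata \cite{Shi15} for one fluid, and to Saito, Shibata and Zhang \cite{SSZ} for two. Saito \cite{Sai} obtained exponential decay in a flat layer; see \cite{Bea,GT} for layers with gravity.

In other unbounded domains the decay is only algebraic, and global results have relied on a detailed analysis of the linearized problem in a particular geometry. Exterior domains were treated by Shibata \cite{Shi20}. The half-space was treated in critical Besov spaces by Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT}, by Ogawa and Shimizu \cite{OgS}, and by Shibata and Watanabe \cite{SW}. The closest work to ours is that of Oishi and Shibata \cite{OS}. They consider one fluid in a general domain, for $N\ge4$, and they \emph{assume} both the $L_q$--$L_r$ decay estimates for the Stokes semigroup and the unique solvability of the weak Dirichlet problem.

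The local theory in general domains \cite{Shi15,MS,SSZ} is conditional too. It requires that for each $F\in L_q(\Om)^N$ the weak elliptic transmission problem
\begin{equation}\label{weak}
(\eta^{-1}\nabla\theta,\nabla\ph)_\Om=(F,\nabla\ph)_\Om\quad\text{for all $\ph$ with }\nabla\ph\in L_{q'},\ \ph|_{\Ga_+}=0
\end{equation}
have exactly one solution with $\theta|_{\Ga_+}=0$ and $\nabla\theta\in L_q$, that $\|\nabla\theta\|_{L_q}\le C\|F\|_{L_q}$, and that the same hold with $q$ and $q'$ exchanged. This can fail in a smooth Lipschitz epigraph (Appendix \ref{app}).

We remove these assumptions. For $N\ge3$ a single inequality in $L_2$, which involves neither the interface nor the physical constants, turns out to imply \eqref{goal}.

\subsection{Main results}
Fix $q\in\,]N,\infty[$. We always assume the following uniform regularity.
\begin{itemize}
\item[(H)] $\Om$ is connected, and there are $\alpha,\beta,K>0$ with the following property. Every point of $\Ga\cup\Ga_+\cup\Ga_-$ is the origin of Cartesian coordinates in which this set meets
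\[
U=\{|y'|<\alpha,\ |y_N-\sigma(y')|<\beta\}
\]
exactly in the graph of $\sigma$, where $\|\sigma\|_{W^{2-1/q}_q}\le K$. The graph lies in one of $\Ga,\Ga_+,\Ga_-$. The two halves of $U$ lie in two different sets among $\Om_+$, $\Om_-$, $\R^N\setminus\overline\Om$.
\end{itemize}
The phases $\Om_\pm$ may have infinitely many components.

We work in Lagrangian coordinates. Put $u=v\circ X$ and $p=P\circ X$, where
\[
X(\xi,t)=\xi+\int_0^tu(\xi,\tau)\,d\tau,\qquad a=\nabla X-\II,\qquad \CA=\cof(\II+a).
\]
The Eulerian derivatives are $\nabla_xu=\nabla u\,\CA^\top$ and $\di_xu=\CA:\nabla u$, and $\DD_x,\TT_x$ are defined accordingly. Then \eqref{NS} becomes
\begin{equation}\label{L}
\left\{\begin{aligned}
&\eta\,\pa_tu=\Di\big(\TT_x(u,p)\CA\big),\quad\di_xu=0\quad\text{in }\dOm,\qquad u|_{t=0}=v_0,\\
&\jump{\TT_x(u,p)\CA n}=\jump u=0\ \text{ on }\Ga,\qquad\TT_x(u,p)\CA n=0\ \text{ on }\Ga_+,\qquad u=0\ \text{ on }\Ga_-.
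\end{aligned}\right.
\end{equation}
The divergence condition gives $\det\nabla X=1$.

We write $\|\cdot\|_m$ for the norm of $L_m(\Om)$. For an interval $I$, let $\EE_m(I)$ consist of the pairs $z=(u,p)$ with
\[
u\in W^1_2(I;L_m(\Om))\cap L_2(I;W^2_m(\dOm)),\quad\nabla p\in L_2(I;L_m(\dOm)),\quad\jump u=0,\quad u|_{\Ga_-}=0.
\]
Its norm is the sum of these norms of $u$ and $\nabla p$. Set $\EE(I)=\EE_2(I)\cap\EE_q(I)$.

Let $\mathcal C$ be the set of Lipschitz functions on $\overline\Om$ with bounded support which vanish on $\Ga_+$. Let $G$ be the closure of $\nabla\mathcal C$ in $L_2(\Om)^N$, and let $J=G^\perp$. A \emph{solution} on $]0,T[$ is an element of $\EE(0,T)$ which satisfies the equations and, for almost every $t$, the usual condition at infinity
\begin{equation}\label{P}
p=p_1+p_2,\qquad p_1\in W^1_2(\dOm),\quad p_2\in W^1_{2,loc}(\overline\Om),\quad p_2|_{\Ga_+}=0,\quad\nabla p_2\in G.
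\end{equation}
If $\Ga_+=\emptyset$, pressures which differ by a function of time are identified.

Let $\CD_0$ be the space of $u\in J\cap W^2_2(\dOm)^N\cap W^2_q(\dOm)^N$ such that $\jump u=0$, $u|_{\Ga_-}=0$, and the tangential parts of $\jump{\mu\DD(u)n}$ on $\Ga$ and of $\DD(u)n$ on $\Ga_+$ vanish. Initial data are taken in the real interpolation space $\CD=(J\cap L_q(\Om)^N,\CD_0)_{1/2,2}$.

\begin{theo}\label{thm:local}
Assume {\rm(H)}. For every $v_0\in\CD$ there is $T>0$ such that \eqref{L} has a unique solution on $]0,T[$.
\end{theo}

For the main theorem we need one more assumption, which concerns $\Om$ alone.
\begin{itemize}
\item[(G)] If $N\ge3$, then with $2^*=2N/(N-2)$,
\begin{equation}\label{KS}
\|\ph\|_{2^*}+\|\nabla\ph\|_2\le C\|\DD(\ph)\|_2\qquad\text{for all }\ph\in W^1_2(\Om)^N.
\end{equation}
If $N=2$, then the following three conditions hold.
\begin{itemize}
\item[(i)] $\|\nabla\ph\|_2\le C\|\DD(\ph)\|_2$ for all $\ph\in W^1_2(\Om)^2$.
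\item[(ii)] There is a linear extension operator $\CE$ with $\|\nabla^k\CE\ph\|_{L_m(\R^2)}\le C_m\|\nabla^k\ph\|_m$ for $k=0,1$ and $1<m\le\infty$.
\item[(iii)] Either $\R^2\setminus\Om$ is bounded, or $|B(x,\rho)\setminus\Om|\ge c\rho^2$ for all $x\in\Ga_+$ and $\rho\ge1$.
\end{itemize}
\end{itemize}
Set $\|u\|_\sharp=\|\nabla u\|_{W^1_q(\dOm)}+\|u\|_\infty$ if $N\ge3$, and $\|u\|_\sharp=\|\nabla u\|_{W^1_q(\dOm)}$ if $N=2$.

\begin{theo}\label{thm:global}
Let $N\ge2$ and $\Ga_-=\emptyset$, and assume {\rm(H)} and {\rm(G)}. There is $\gamma\in\,]0,1/2[$ with the following property. Let $1-\gamma<s<1$ and $1/\ell=1/2+s/N$. If
\[
\ep:=\|v_0\|_\CD+\|v_0\|_\ell
\]
is small enough, then \eqref{L} has a unique global solution, and
\begin{equation}\label{main}
\sup_{t\ge0}\,(1+t)^{s}\|u(t)\|_2^2+\int_0^\infty(1+t)^{1+\gamma}\|u(t)\|_\sharp^2\,dt\le C\ep^2.
\end{equation}
In particular \eqref{goal} holds. The maps $X(\cdot,t)$ are injective on $\overline\Om$, so that $(u,p)$ defines a global solution of \eqref{NS}. Moreover $a(t)$ converges in $W^1_q(\dOm)$ as $t\to\infty$.
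\end{theo}

Since $1<\ell<2$, smallness in $\CD\cap L_1$ is enough, and no moment of $v_0$ has to vanish. Containers and layers are easier and come as a by-product.

\begin{theo}\label{thm:wall}
Assume {\rm(H)}, and that $\|\ph\|_{W^1_2(\Om)}\le C\|\DD(\ph)\|_2$ for all $\ph\in W^1_2(\Om)^N$ vanishing on $\Ga_-$. If $\|v_0\|_\CD$ is small, then \eqref{L} has a unique global solution, and $\|(u,p)\|_{\EE(t,t+1)}\le Ce^{-ct}\|v_0\|_\CD$ for some $c>0$.
\end{theo}

\begin{rema}
\begin{enumerate}
\item Inequality \eqref{KS} holds in every finite union of unbounded John domains. For $N=2$, (G) holds in the plane, in exterior domains and in Lipschitz epigraphs. See Appendix \ref{app}.
\item For $\Om=\R^N$, Theorem \ref{thm:global} says that \emph{every} uniformly regular interface between two fluids at rest is stable, in every dimension.
\item Some condition at infinity is needed: \eqref{main} is false for a flat strip with two free surfaces (Proposition \ref{prop:strip}). We do not claim that (G) is necessary. Our data are more regular than the critical data allowed in the half-space in \cite{DHMT,OgS,SW}.
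\end{enumerate}
\end{rema}

The proof of Theorem \ref{thm:global} has two main steps. The first is to show that $\|\nabla u\|_2$ decays almost like $t^{-1}$ and $\|\pa_tu\|_2$ almost like $t^{-3/2}$. No linearization is used: we follow the energy, the dissipation and a resolvent quadratic form on the moving domain. These rates just miss \eqref{goal}. The second step is the estimate
\[
\sup_x\|\nabla u\|_{L_2(B(x,1)\cap\Om)}\le C\rho^{-\kappa}\big(\|\nabla u\|_2+\rho\|\pa_tu\|_2\big),\qquad\rho\ge1,
\]
with a small $\kappa>0$. Its proof uses only the upper and lower bounds of $\eta$ and $\mu$, so the shape of the interface plays no role. The choice $\rho\approx\sqrt t$ supplies the missing power of $t$.

Several ingredients come from elsewhere. The use of $L_2\cap L_q$ in general domains is due to Farwig, Kozono and Sohr \cite{FKS}, for the no-slip condition. Testing with the material derivative follows Hoff \cite{Hoff}. The resolvent form takes the place of Fourier or spectral splitting \cite{Sch,BM}. The second step is in the spirit of Meyers \cite{Mey} and Widman \cite{Wid}.

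Section \ref{sec:lin} contains the linear theory, and Section \ref{sec:loc} the proofs of Theorems \ref{thm:local} and \ref{thm:wall}. The two steps just described occupy Sections \ref{sec:decay} and \ref{sec:glob}.

\section{Functional spaces and linear estimates}\label{sec:lin}

\subsection{Functional spaces}
Put $\mathbb H_m=L_2(\R;W^1_m(\dOm))\cap H^{1/2}_2(\R;L_m(\Om))$. Let $\YY_m$ consist of the quadruples $(f,g,R,h)$ such that
\[
f\in L_2(\R;L_m),\quad g,h\in\mathbb H_m,\quad R\in W^1_2(\R;L_m),\quad(g,\ph)_\Om=-(R,\nabla\ph)_\Om\ \text{ for }\ph\in\mathcal C.
\]
Set $\YY=\YY_2\cap\YY_q$; it embeds in $\YY_m$ for $2\le m\le q$. The linear problem is
\begin{equation}\label{S}
\left\{\begin{aligned}
&\pa_tu-\eta^{-1}\Di\TT(u,p)=f,\quad\di u=g\quad\text{in }\dOm,\qquad u|_{t=0}=0,\\
&\jump{\TT(u,p)n-h}=\jump u=0\ \text{ on }\Ga,\qquad\TT(u,p)n=h\ \text{ on }\Ga_+,\qquad u=0\ \text{ on }\Ga_-.
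\end{aligned}\right.
\end{equation}
We extend $n$ to a bounded field on $\Om$ with $\nabla n$ uniformly locally in $L_q$. The following standard facts hold for $2\le m\le q$.
\begin{itemize}
\item $W^1_q(\dOm)$ embeds in $L_\infty$ and multiplies $W^1_m(\dOm)$ into itself.
\item If $(u,p)\in\EE_m(\R)$, then $\nabla u\in\mathbb H_m$, and $u$ is bounded and continuous with values in $W^1_m(\Om)$.
\end{itemize}
The second follows, after extension from $\Om_\pm$ to $\R^N$, from the mixed derivative theorem and the embedding $B^1_{m,2}\subset W^1_m$.

Cover $\overline\Om$ by sets $U_j$ of bounded overlap. Each is either a ball of fixed radius inside $\dOm$, or a cylinder as in (H) with $\alpha/2$ in place of $\alpha$. Choose $\zeta_j\in C_c^\infty(U_j)$ with uniformly bounded derivatives and $\sum\zeta_j=1$ on $\overline\Om$. Norms over $U_j$ are taken over $U_j\cap\dOm$. Given a pressure $p$, let $\bar p_j=0$ if $U_j$ meets $\Ga_+$, and otherwise let $\bar p_j$ be the mean of $p$ over $U_j\cap\Om$.

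\subsection{An auxiliary layer}
We place all the patches in one configuration where the known theory applies. Consider a layer with a rigid bottom, an interface and a free top, given by the graphs $x_N=kM+\sigma_k(x')$, $k=-1,0,1$, with $M$ large. The function $\sigma_k$ is a sum of widely separated translates of the local graph functions of $\Ga_-$, $\Ga$, $\Ga_+$ respectively, cut off between $|y'|=\alpha/2$ and $|y'|=\alpha$. Let $\LL$ be the disjoint union of two such layers, one for each order of the fluids.

By construction there are rigid motions $\iota_j$ which send the $U_j$ to disjoint sets and carry $U_j\cap\Om$ into $\LL$, respecting the phases and the type of each hypersurface. We also write $\iota_j$ for the induced maps on functions and vector fields.

\begin{lemm}\label{lem:layer}
Let $2\le m\le q$ and $T<\infty$. For data in $\YY_m$ vanishing for $t<0$, problem \eqref{S} in $\LL$ has a solution with
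\[
\|(u,p)\|_{\EE_m(0,T)}\le C_T\|(f,g,R,h)\|_{\YY_m}.
\]
Solutions are unique in $\EE_m(0,T)+\EE_{m_1}(0,T)$ whenever $m\le m_1\le q$.
\end{lemm}

\begin{proof}
We use the maximal regularity theorem of Maryani and Saito \cite[Theorem 2.8]{MS}, recalled in \cite[Theorem 2.1]{SSZ}. In a two-phase uniform $W^{2-1/q}_q$ layer where \eqref{weak} is uniquely solvable for the exponents $m$ and $m'$, it gives a unique solution of \eqref{S} in $\EE_m(0,\infty)$ and the above estimate, with a weight $e^{-\gamma_0t}$ on the solution and the data. The statement in $\EE_m(0,T)$ follows by a cut-off in time and uniqueness.

We check the hypothesis on \eqref{weak}. Functions vanishing on the top satisfy the Poincar\'e inequality on vertical segments. So the Lax--Milgram lemma solves \eqref{weak} in $L_2$. For small $\nu>0$ and all $y'$, the test function $e^{-2\nu|x'-y'|}\theta$ gives
\[
\|e^{-\nu|x'-y'|}\nabla\theta\|_{L_2}\le C\|e^{-\nu|x'-y'|}F\|_{L_2}.
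\]
On the columns $Q_r=\{|x'-y'|<r\}\cap\LL$ we have the classical estimate
\[
\|\nabla\theta\|_{L_m(Q_1)}\le C\|F\|_{L_m(Q_2)}+C\|\nabla\theta\|_{L_2(Q_2)}.
\]
Indeed, after flattening, the coefficients are uniformly continuous on each side of a hyperplane; see for instance \cite{DK}. Summation over $y'\in\mathbb Z^{N-1}/\sqrt N$ gives existence and the bound for $m\ge2$. The weighted inequality gives uniqueness, and the exponent $m'$ follows by duality.

Finally, let $z=(u,p)\in\EE_m(0,T)+\EE_{m_1}(0,T)$ solve \eqref{S} with zero data. Extend it by zero for $t<0$ and evenly about $t=T$. Let $\psi=\exp(-\nu\sqrt{1+|x'|^2})$. By H\"older's inequality $\psi z\in\EE_m$. It solves \eqref{S} with data made of $u,\nabla u,p$ multiplied by derivatives of $\psi$. As $R$ we take $e_N$ times the integral of $u\cdot\nabla\psi$ from the bottom. The norm of $\psi p$ in $L_m$ is controlled by the Poincar\'e inequality and the normal stress conditions. Hence $\|\psi z\|_{\EE_m}\le C_T\nu\|\psi z\|_{\EE_m}$, and $z=0$ if $\nu$ is small.
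\end{proof}

\subsection{Linear estimates in a general domain}
Let $V=\{\ph\in W^1_2(\Om)^N:\di\ph=0,\ \ph|_{\Ga_-}=0\}$.

\begin{lemm}\label{lem:div}
Let $R,g\in L_2(\Om)$ satisfy $(g,\ph)_\Om=-(R,\nabla\ph)_\Om$ for $\ph\in\mathcal C$. There is a field $\mathcal BR\in W^1_2(\Om)^N$, linear in $R$ and vanishing on $\Ga_-$, such that
\[
\di\mathcal BR=g,\qquad\|\mathcal BR\|_2\le C\|R\|_2,\qquad\|\nabla\mathcal BR\|_2\le C\|(R,g)\|_2.
\]
Moreover, $V$ is dense in $J$.
\end{lemm}

\begin{proof}
Let $F$ have square integrable divergence and zero normal trace on a bounded Lipschitz domain. Then Bogovski\u\i's construction gives $b\in W^1_{2,0}$ with $\di b=\di F$, $\|b\|_{L_2}\le C\|F\|_{L_2}$ and $\|\nabla b\|_{L_2}\le C\|\di F\|_{L_2}$; see \cite[Section III.3]{Gal}.

If $U_j$ does not meet $\Ga_+$, apply this to $\zeta_jR$ in $U_j\cap\Om$. Otherwise, first extend $\zeta_jR$ to $U_j$ by the Piola transform under the reflection $y_N\mapsto2\sigma(y')-y_N$, with the sign which makes the flux continuous. Then solve in $U_j$ and restrict to $\Om$. The sum of these fields is $\mathcal BR$.

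Let $R\in J$. Truncate the sum $\sum\zeta_jR$ and mollify each term, after reflecting it across $\Ga_+$ or translating it away from $\Ga_-$. This gives smooth fields $R_k$ vanishing near $\Ga_-$, with $R_k\to R$ in $L_2$. The fields $R_k-\mathcal B(R_k-R)$ belong to $V$ and converge to $R$.
\end{proof}

\begin{theo}\label{thm:lin}
Assume {\rm(H)}. For data in $\YY$ vanishing for $t<0$, and for every $T<\infty$, problem \eqref{S} has a unique solution $z=\CS(f,g,R,h)$ on $]0,T[$. It satisfies
\[
\|z\|_{\EE(0,T)}\le C_T\|(f,g,R,h)\|_\YY.
\]
\end{theo}

\begin{proof}
Uniqueness follows from \eqref{P} and the energy identity.

\emph{Step 1: a weak solution.} Take the Laplace transform in time at $\lambda=1+i\tau$, and put $\|\ph\|_\lambda=|\lambda|^{1/2}\|\ph\|_2+\|\nabla\ph\|_{L_2(\dOm)}$. We look for $u\in\mathcal BR+V$ such that
\[
\lambda(\eta u,\ph)_\Om+\tfrac12(\mu\DD(u),\DD(\ph))_\Om=(\eta f,\ph)_\Om+(h,\ph)_{\Ga_+}+(\jump h,\ph)_\Ga\qquad\text{for }\ph\in V.
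\]
By Korn's second inequality on the patches, the modulus of the left side at $u=\ph$ is at least $c\|\ph\|_\lambda^2$. By the trace inequality, the boundary terms are at most $C|\lambda|^{-1/2}\|h\|_\lambda\|\ph\|_\lambda$. The Lax--Milgram lemma and Lemma \ref{lem:div} give
\[
|\lambda|^{1/2}\|u\|_\lambda\le C\big(\|f\|_2+|\lambda|\|R\|_2+\|g\|_\lambda+\|h\|_\lambda\big).
\]
By Plancherel's theorem we obtain a weak solution with $e^{-t}(u,\pa_tu,\nabla u)\in L_2(\R;L_2)$. It vanishes for $t<0$ by the energy identity.

Consider a connected finite union of patches, and the $W^1_2$ fields supported in it and vanishing on $\Ga_-$. Their divergences in $\Om$ fill all of $L_2$ if the union meets $\Ga_+$, and the functions of mean zero otherwise. Hence there is a pressure $p$ such that the weak formulation, with the extra term $-(p,\di\ph)_\Om$, holds for all fields of bounded support vanishing on $\Ga_-$. On a single patch this gives
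\begin{equation}\label{necas}
\|p-\bar p_j\|_{L_2(U_j)}\le C\|(\pa_tu,\nabla u,f,h,\nabla h)\|_{L_2(U_j)}.
\end{equation}

\emph{Step 2: regularity.} Let $\chi(t)$ equal $1$ for $t\le T$ and $0$ for $t\ge T+1$. The pair
\[
u'=\chi\sum_j\iota_j(\zeta_ju),\qquad p'=\chi\sum_j\iota_j\big(\zeta_j(p-\bar p_j)\big)
\]
solves \eqref{S} weakly in $\LL$. Its data are the localized $f,g,h$ plus commutators. The commutators in the first equation are bounded pointwise by $C(|u|+|\nabla u|+|p-\bar p_j|)$. The others are $u\cdot\nabla\zeta_j$ and $\mu(u\otimes\nabla\zeta_j+\nabla\zeta_j\otimes u)n$. Also
\[
\di u'=\di\Big(\chi\sum_j\iota_j(\zeta_jR)\Big)+k,\qquad k=\chi\sum_j\iota_j\big((u-R)\cdot\nabla\zeta_j\big).
\]
Let $2\le m\le m_1\le q$ and $1/m-1/m_1\le1/N$. By the Sobolev and Poincar\'e inequalities in $\LL$, we have $|(k,\ph)_\LL|\le C\|k\|_{L_m}\|\nabla\ph\|_{L_{m_1'}}$ if $\ph$ vanishes on the top. Solving \eqref{weak} in $\LL$, we can therefore write $(k,\ph)_\LL=-(R',\nabla\ph)_\LL$, where $k\mapsto R'$ is linear and bounded from $L_m$ to $L_{m_1}$.

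First take $m=m_1=2$. By Step 1 the data of $(u',p')$ lie in $\YY_2$. The solution given by Lemma \ref{lem:layer} coincides with $(u',p')$ by the energy identity. So $(u,p)\in\EE_2(0,T)$, with the stated bound, for every $T$.

Next suppose that the bound holds in $\EE_m(0,T+1)$. We have $W^1_m(\dOm)\subset L_{m_1}$ and
\[
\|p-\bar p_j\|_{L_{m_1}(U_j)}\le C\|\nabla p\|_{L_m(U_j)}+C\|p-\bar p_j\|_{L_2(U_j)}.
\]
Together with \eqref{necas} and the mixed derivative theorem, this shows that the data of $(u',p')$ lie in $\YY_{m_1}$. Lemma \ref{lem:layer} gives the bound in $\EE_{m_1}(0,T)$. We reach $q$ in finitely many steps.

\emph{Step 3: the condition at infinity.} Choose $p_1\in W^1_2(\dOm)$ equal to $(\mu\DD(u)n-h)\cdot n$. Then $p_2=p-p_1$ has no jump on $\Ga$ and vanishes on $\Ga_+$. Comparing the weak and strong formulations gives $\nabla p_2\perp V$. By Lemma \ref{lem:div}, $\nabla p_2\in G$.
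\end{proof}

By the trace method, each $v_0\in\CD$ is the initial value of some $\bar u\in W^1_2(\R_+;J\cap L_q)\cap L_2(\R_+;\CD_0)$. With $\bar p=\mu\DD(\bar u)n\cdot n$, the pair $(\bar u,\bar p)$ satisfies the homogeneous boundary conditions. Correcting it by Theorem \ref{thm:lin}, we obtain a solution $z_L$ of the homogeneous linear equations with initial value $v_0$, and
\begin{equation}\label{zL}
\|z_L\|_{\EE(0,T)}\le C_T\|v_0\|_\CD.
\end{equation}

\section{Local wellposedness}\label{sec:loc}

\subsection{Reduction}
For $a=\nabla w$, with $w(\cdot,t)$ continuous across $\Ga$, put
\[
|a|_I=\|a\|_{L_\infty(I;W^1_q(\dOm))}+\|\pa_ta\|_{L_2(I;L_\infty)}.
\]
If $|a|_I$ is small, define $\CN[a](u,p)=(f,g,R,h)$ by
\begin{gather*}
\eta f=\Di\big(\mu\DD_x(u)\CA-\mu\DD(u)\big)-(\CA-\II)\nabla p,\qquad g=(\II-\CA):\nabla u,\qquad R=(\II-\CA^\top)u,\\
h=\mu\DD(u)n-\mu\DD_x(u)\CA n+\Pi\,(\CA-\II)n,\qquad\Pi=\frac{\mu\DD_x(u)\CA n\cdot n}{1+(\CA-\II)n\cdot n}.
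\end{gather*}
The required relation between $g$ and $R$ is Piola's identity $\Di\CA=0$ in $\Om$. As in Shibata's formulation (see \cite{SW}), the boundary term contains no pressure.

The condition $\TT(u,p)n=h$ reads $\mu\DD_x(u)\CA n-pn=\Pi(\CA-\II)n$. Its normal component is $p=\Pi$, so it is equivalent to $\TT_x(u,p)\CA n=0$. The same holds for jumps on $\Ga$, since $\CA n$ involves only tangential derivatives of $w$ and has no jump. Thus \eqref{L} is the equation
\[
z=z_L+\CS\CN[a]z,\qquad a=\int_0^t\nabla u\,d\tau.
\]

\begin{lemm}\label{lem:N}
There is $\delta_0>0$ such that, if $|a|_\R,|b|_\R\le\delta_0$, then
\[
\|(\CN[a]-\CN[b])z\|_\YY\le C|a-b|_\R\|z\|_{\EE(\R)}.
\]
Moreover $\CN[0]=0$, and $\CN[a]$ commutes with multiplication by functions of time.
\end{lemm}

\begin{proof}
Each term has the form $M\nabla u$, $\nabla(M\nabla u)$, $M\nabla p$ or $Mu$, where $M=F(a,n)-F(b,n)$ with $F$ smooth. By the chain rule, $|M|_\R\le C|a-b|_\R$. So multiplication by $M$ has norm at most $C|a-b|_\R$ on $L_2(\R;L_m)$ and on $L_2(\R;W^1_m(\dOm))$, for $m=2,q$. The same holds on $W^1_2(\R;L_m)$, because
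\[
\|(\pa_tM)\ph\|_{L_2(\R;L_m)}\le\|\pa_tM\|_{L_2(\R;L_\infty)}\|\ph\|_{L_\infty(\R;L_m)}.
\]
Complex interpolation gives the bound on $H^{1/2}_2(\R;L_m)$.
\end{proof}

Here is a consequence, valid after decreasing $\delta_0$. Let $I=\,]t_0,t_1[$ have length at most $2$, and let $|a|_I,|b|_I\le\delta_0$. Let $z,y\in\EE(I)$ have zero velocity at $t_0$, and suppose that $z$ solves \eqref{S} on $I$ with data $\CN[a]z+(\CN[a]-\CN[b])y+(f,0,0,0)$. Then
\begin{equation}\label{pert}
\|z\|_{\EE(I)}\le C\|f\|_{L_2(I;L_2\cap L_q)}+C|a-b|_I\|y\|_{\EE(I)}.
\end{equation}
To see this, extend $a,b$ as constants in time outside $I$. Extend $z,y,f$ by zero before $t_0$ and evenly about $t_1$. Apply Theorem \ref{thm:lin} and Lemma \ref{lem:N}, and absorb $\CN[a]z$.

\subsection{Construction and continuation of solutions}
Theorem \ref{thm:local} follows from the next statement: take $T=0$ for existence, and for uniqueness take the first time at which two solutions separate.

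\begin{prop}\label{prop:cont}
Let $T\ge0$. If $T>0$, suppose that a solution of \eqref{L} on $]0,T[$ is given, with $|a|_{]0,T[}\le\delta_0/2$. Then it extends to $]0,T+\tau[$ for some $\tau>0$, and any two extensions agree near $T$.
\end{prop}

\begin{proof}
Let $\bar z\in\EE(0,T+1)$ extend the given solution, with $\bar z=z_L$ if $T=0$. Consider the $z\in\EE(0,T+1)$ with initial velocity $v_0$ which equal $\bar z$ on $]0,T[$ and satisfy $\|z-\bar z\|_\EE\le M$. Extend them to $\R$ by reflections and cut-offs. For $0<\tau\le1$ put
\[
a[z](t)=\int_0^{\min(t,T+\tau)}\nabla u\,dt'\quad(t\ge0),\qquad a[z](t)=0\quad(t<0),\qquad\Phi(z)=z_L+\CS\CN[a[z]]z.
\]
By linear uniqueness, $\Phi(z)=\bar z$ on $]0,T[$. The inequality $\|\nabla u\|_\infty\le C\|u\|_{W^1_q}^{1-N/q}\|u\|_{W^2_q}^{N/q}$ gives
\[
|a[z_1]-a[z_2]|_\R\le C\tau^{(1-N/q)/2}\|z_1-z_2\|_\EE,
\]
and $|a[z]|_\R\le\delta_0$ for small $\tau$. The data of $\Phi(z_1)-\Phi(z_2)$ vanish for $t<T$, so Theorem \ref{thm:lin} is needed only on an interval of length one. Hence
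\[
\|\Phi(z_1)-\Phi(z_2)\|_\EE\le\big(C\delta_0+C(M,\bar z)\,\tau^{(1-N/q)/2}\big)\|z_1-z_2\|_\EE,
\]
where the first constant does not depend on $T$. We may assume $C\delta_0\le1/4$. The norm $\|\Phi(\bar z)-\bar z\|_\EE$ is bounded uniformly in small $\tau$. Take $M$ to be twice this bound, and then take $\tau$ small. The contraction principle gives the extension. The same difference estimate on $]T,T+\tau[$ gives uniqueness.
\end{proof}

\subsection{Estimates on unit intervals}
\begin{lemm}\label{lem:unit}
Let $z$ solve \eqref{L} on $]0,T[$ with $|a|_{]0,T[}\le\delta_0$. Put $I_k=\,]k,k+1[\,\cap\,]0,T[$ and $e_k=\|z\|_{\EE(I_k)}$. Then, with constants independent of $T$,
\begin{equation}\label{ek}
e_k\le\tfrac18e_{k-1}+C\|u\|_{L_2(I_{k-1};L_2)}\quad(k\ge1),\qquad\sup_ke_k\le C\|v_0\|_\CD.
\end{equation}
For $\omega(t)=(1+t)^\nu$ with $0\le\nu\le1$, we also have
\begin{equation}\label{utq}
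\|\omega\pa_tu\|_{L_2(0,T;L_q)}\le C\|\omega\pa_tu\|_{L_2(0,T;L_2)}+C\|v_0\|_\CD\big(1+\|\omega\nabla u\|_{L_2(0,T;W^1_q(\dOm))}\big).
\end{equation}
\end{lemm}

\begin{proof}
The identity $z-z_L=\CS\CN[a](z-z_L)+\CS\CN[a]z_L$ and \eqref{zL} give $e_0\le C\|v_0\|_\CD$. Let $\chi(t)$ vanish at $k-1$ and equal $1$ for $t\ge k$. Apply \eqref{pert} to $\chi z$, with $f=\chi'u$, and use
\begin{equation}\label{interp}
\|\ph\|_q\le\theta\|\ph\|_{W^2_q(\dOm)}+C_\theta\|\ph\|_2,\qquad\theta>0.
\end{equation}
This proves the recursion in \eqref{ek}. The energy identity (see \eqref{W} below) gives $\|u(t)\|_2\le C\|v_0\|_2$, and the uniform bound follows.

For $0<\tau\le1$ let $z_\tau=z(\cdot-\tau)$, $a_\tau=a(\cdot-\tau)$ and $d_k=\|z-z_\tau\|_{\EE(I_k)}$. For $t>1$ the difference $z-z_\tau$ solves the linear equations with data
\[
\CN[a](z-z_\tau)+(\CN[a]-\CN[a_\tau])z_\tau.
\]
Let $k\ge2$ and $I_k^*=\,]k-2,k+1[\,\cap\,]0,T[$. Then
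\[
|a-a_\tau|_{I_{k-1}\cup I_k}\le C\|\nabla u\|_{L_2(I_k^*;W^1_q)},\qquad\|u-u_\tau\|_{L_2(I_{k-1};L_2)}\le\|\pa_tu\|_{L_2(I_k^*;L_2)}.
\]
Apply \eqref{pert} to $\chi(z-z_\tau)$ with $y=\chi z_\tau$. By \eqref{interp} and \eqref{ek},
\[
d_k\le\tfrac18d_{k-1}+C\|\pa_tu\|_{L_2(I_k^*;L_2)}+C\|v_0\|_\CD\|\nabla u\|_{L_2(I_k^*;W^1_q)},\qquad d_1\le C\|v_0\|_\CD.
\]
So the $\ell_2$ norm of $(\omega(k)d_k)_{k\ge1}$ is bounded by the right side of \eqref{utq}, uniformly in $\tau$. We conclude with the identity
\[
\pa_tu=\int_0^1\pa_t(u-u_\tau)\,d\tau+\big(u-u(\cdot-1)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
As long as $|a|_{]0,T[}$ is small, the assumed inequality holds with $\DD_x$ in place of $\DD$. The energy identity then gives $\|u(t)\|_2\le Ce^{-ct}\|v_0\|_2$. By \eqref{ek}, $e_k\le Ce^{-c'k}\|v_0\|_\CD$. Thus $|a|_{]0,T[}\le C\sum e_k\le C\|v_0\|_\CD$, and Proposition \ref{prop:cont} continues the solution indefinitely.
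\end{proof}

\section{Decay of the energy on the moving domain}\label{sec:decay}

From now on the hypotheses of Theorem \ref{thm:global} are in force, and $\ep\le1$. We consider a solution on $]0,T[$ with
\begin{equation}\label{small}
\int_0^T\|u\|_\sharp\,dt+\Big(\int_0^T\|u\|_\sharp^2\,dt\Big)^{1/2}\le\delta,
\end{equation}
where $\delta$ is small and depends only on the configuration. All constants are independent of $T$.

\subsection{The moving domain}
The map $X(\cdot,t)$ is injective on $\overline\Om$. If $N\ge3$, two points with the same image are at distance at most $2\delta$. They therefore lie in one patch, where $X-\mathrm{id}$ has Lipschitz constant $C\delta<1$. If $N=2$, the map $\mathrm{id}+\CE(X-\mathrm{id})$ is a bi-Lipschitz homeomorphism of the plane.

Since $X$ preserves measure, we identify functions on $\Om$ with functions on $\Om_t$. We have $|\nabla_x\ph-\nabla\ph|\le C\delta|\nabla\ph|$, so (G) holds on $\Om_t$ with uniform constants. For $N=2$ the extension operator $\CE_t$ is $\CE$ conjugated by the homeomorphism above. Put
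\[
\langle\ph,\psi\rangle=\int_\Om\eta\,\ph\cdot\psi,\qquad\Fa_t(\ph,\psi)=\frac12\int_\Om\mu\,\DD_x(\ph):\DD_x(\psi),\qquad V_t=\{\ph\in W^1_2(\Om)^N:\di_x\ph=0\},
\]
and $|\ph|_\eta^2=\langle\ph,\ph\rangle$. Then $\Fa_t(\ph,\ph)$ is comparable to $\|\nabla\ph\|_2^2$. For almost every $t$,
\begin{equation}\label{W}
\langle\pa_tu,\ph\rangle+\Fa_t(u,\ph)=\int_\Om p\di_x\ph
\end{equation}
whenever $\ph\in W^1_2(\Om)^N$ has bounded support or belongs to $V_t$. In the second case the right side is zero. Indeed $\CA^\top\ph\in J$, so the part $p_2$ in \eqref{P} does not contribute. The same argument applies when $\Ga_-\ne\emptyset$ and $\ph|_{\Ga_-}=0$. The choice $\ph=u$ is the energy identity, and it gives
\begin{equation}\label{k}
\int_0^Tk\,dt\le C,\qquad\text{where }k(t):=\|\nabla u\|_\infty+\|\nabla u\|_N^2,
\end{equation}
because $\|\nabla u\|_N^2\le\|\nabla u\|_2^2+\|\nabla u\|_\infty^2$.

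The next lemma lets us move test fields from one time to another without estimating the pressure.

\begin{lemm}\label{lem:transport}
There are linear operators $B_t$ on $W^1_2(\Om)^N$ with
\begin{equation}\label{B}
\|B_t\psi\|_2\le C\|\nabla u\|_N\|\nabla\psi\|_2,\qquad\|\nabla B_t\psi\|_2\le C\|\nabla u\|_\infty\|\nabla\psi\|_2,
\end{equation}
and with the following properties. A solution of $\pa_t\psi=B_t\psi$ which belongs to $V_t$ at one time does so at all times. Every solution satisfies
\begin{equation}\label{da}
\Big|\frac d{dt}\Fa_t(\psi,\psi)\Big|\le Ck\,\Fa_t(\psi,\psi).
\end{equation}
\end{lemm}

\begin{proof}
Let $B_t\psi$ be the restriction to $\Om_t$ of $\nabla_x\Delta_x^{-1}j$, where $j$ is the following extension to $\R^N$ of $\nabla_x\psi:(\nabla_xu)^\top$.

If $N\ge3$, extend by zero. Then $\|j\|_{L_{2N/(N+2)}}\le C\|\nabla u\|_N\|\nabla\psi\|_2$, and the Sobolev inequality in $\R^N$ gives the first bound in \eqref{B}. If $N=2$, take
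\[
j=\nabla_x\CE_t\psi:(\nabla_x\CE_tu)^\top-(\di_x\CE_t\psi)(\di_x\CE_tu).
\]
This is a sum of two Jacobians. The first bound then follows from Wente's inequality $\|\nabla\Delta^{-1}(\nabla f\cdot\nabla^\perp g)\|_{L_2}\le C\|\nabla f\|_{L_2}\|\nabla g\|_{L_2}$; see \cite{CLMS}. In both cases $\|j\|_{L_2}\le C\|\nabla u\|_\infty\|\nabla\psi\|_2$, which gives the second bound.

The operator norm of $B_t$ is integrable on bounded intervals, so the linear equation can be solved in both time directions. Since
\[
\pa_t\nabla_x\psi=\nabla_x\pa_t\psi-\nabla_x\psi\,\nabla_xu,
\]
its solutions satisfy $\pa_t\di_x\psi=0$ and \eqref{da}.
\end{proof}

\subsection{Three differential inequalities}
Put $E=|u|_\eta^2$ and $D=\Fa_t(u,u)$. For $\lambda>0$ define
\[
H_\lambda(t)=\max_{\ph\in V_t}\big\{2\langle u,\ph\rangle-\lambda|\ph|_\eta^2-\Fa_t(\ph,\ph)\big\}.
\]
In other words $H_\lambda=\langle(\lambda+A_t)^{-1}u,u\rangle$, where $A_t$ is the Stokes operator of the configuration at time $t$.

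\begin{prop}\label{prop:three}
In the sense of distributions on $]0,T[$,
\begin{align}
E'+2D&=0,\label{E}\\
D'+|\pa_tu|_\eta^2&\le CkD,\label{D}\\
H_\lambda'+\tfrac12E&\le(Ck+\lambda)H_\lambda.\label{H}
\end{align}
The constant $C$ does not depend on $\lambda$, and $H_\lambda(0+)\le H_\lambda(0)$.
\end{prop}

\begin{proof}
Identity \eqref{E} is \eqref{W} with $\ph=u$.

To prove \eqref{D}, solve $\pa_t\psi=B_t\psi$ with $\psi(t-h)=u(t-h)$. Then $u(t)-\psi(t)\in V_t$. By convexity and \eqref{W},
\[
D(t)-\Fa_t(\psi,\psi)\le2\Fa_t(u,u-\psi)=-2\langle\pa_tu,u-\psi\rangle\qquad\text{at time }t.
\]
By \eqref{da}, $\Fa_t(\psi(t),\psi(t))\le D(t-h)\exp(C\int_{t-h}^tk)$. Since $u$ is continuous in $W^1_2(\Om)$, the quotient $(u(t)-\psi(t))/h$ converges to $\pa_tu-B_tu$ in $L_{2,loc}(0,T;L_2)$ as $h\downarrow0$. Therefore
\[
D'\le CkD-2|\pa_tu|_\eta^2+2\langle\pa_tu,B_tu\rangle.
\]
By \eqref{B}, $|B_tu|_\eta^2\le CkD$, and \eqref{D} follows.

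To prove \eqref{H}, let $\ph$ be the maximizer at time $t$, and put $y=u(t)-\lambda\ph$. The Euler--Lagrange equation is $\Fa_t(\ph,\cdot)=\langle y,\cdot\rangle$ on $V_t$. It gives
\begin{equation}\label{EL}
H_\lambda(t)=\lambda|\ph|_\eta^2+\Fa_t(\ph,\ph),\qquad\Fa_t(\ph,u)=|y|_\eta^2+\lambda\Fa_t(\ph,\ph)\ge|y|_\eta^2.
\end{equation}
Transport $\ph$ backwards by $\pa_\tau\psi=B_\tau\psi$, $\psi(t)=\ph$, and set
\[
Q(\tau)=2\langle u,\psi\rangle-\lambda|\psi|_\eta^2-\Fa_\tau(\psi,\psi).
\]
Since $\psi(t-h)\in V_{t-h}$, we have $H_\lambda(t)-H_\lambda(t-h)\le\int_{t-h}^tQ'\,d\tau$. By \eqref{W}, \eqref{B} and \eqref{da},
\begin{align*}
Q'&=-2\Fa_\tau(u,\psi)+2\langle u-\lambda\psi,B_\tau\psi\rangle-\frac d{d\tau}\Fa_\tau(\psi,\psi)\\
&\le-2\Fa_\tau(u,\psi)+|u-\lambda\psi|_\eta^2+Ck\,\Fa_\tau(\psi,\psi).
\end{align*}
On bounded time intervals the last expression is at most a constant times $1+k(\tau)$, uniformly in $t$. So $H_\lambda$ is the sum of a nonincreasing function and an absolutely continuous one, and it suffices to bound its derivative almost everywhere. Let $h\downarrow0$ at a Lebesgue point of $k$. Then \eqref{EL} gives
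\[
H_\lambda'\le-|y|_\eta^2+CkH_\lambda.
\]
Finally $E\le2|y|_\eta^2+2\lambda^2|\ph|_\eta^2\le2|y|_\eta^2+2\lambda H_\lambda$.
\end{proof}

\begin{prop}\label{prop:decay}
Let $0<s'<s<1$ and $1/\ell=1/2+s/N$. Then $E(t)\le C\ep^2(1+t)^{-s}$ on $]0,T[$, and
\begin{equation}\label{decay}
\int_0^T\Big((1+t)^{s'}\|\nabla u\|_2^2+(1+t)^{1+s'}\|\pa_tu\|_2^2\Big)\,dt\le C\ep^2.
\end{equation}
\end{prop}

\begin{proof}
By (G), $\|\ph\|_{\ell'}\le C\|\ph\|_2^{1-s}\|\nabla\ph\|_2^s$. Hence $H_\lambda(0)\le C\lambda^{s-1}\|v_0\|_\ell^2$. Given $t$, take $\lambda=1/t$ and apply Gronwall's lemma to \eqref{H}, using \eqref{k}. Since $E$ is nonincreasing,
\[
tE(t)\le\int_0^tE\,d\tau\le CH_{1/t}(0)\le C\ep^2t^{1-s}.
\]
Multiplying \eqref{E} by $(1+t)^{s'}$ now gives the first half of \eqref{decay}. For the second half, multiply \eqref{D} by $(1+t)^{1+s'}$ and use the first half, \eqref{k}, Gronwall's lemma and $D(0)\le C\ep^2$.
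\end{proof}

\section{Global solvability}\label{sec:glob}

\subsection{The dissipation does not concentrate}
\begin{prop}\label{prop:nc}
There is $\kappa\in\,]0,1[$ such that, for almost every $t$ and all $\rho\ge1$,
\begin{equation}\label{nc}
\sup_j\|\nabla u\|_{L_2(U_j)}\le C\rho^{-\kappa}Z_\rho,\qquad\text{where }Z_\rho:=\|\nabla u\|_2+\rho\|\pa_tu\|_2.
\end{equation}
If $N\ge3$, the same bound holds for $\sup_j\|u\|_{L_2(U_j)}$.
\end{prop}

It suffices to treat large $\rho$. In the proof we work on $\Om_t$ and drop the index $x$ from derivatives. We write $B_r$ for balls centered at a point of $X(U_j\cap\Om,t)$. Norms of $u$ and $p$ over $B_r$ are taken over $B_r\cap\Om_t$.

\begin{proof}[Proof for $N\ge3$]
By \eqref{P} and \eqref{KS} we have $p\in L_2+L_{2^*}$, after adjusting the constant if $\Ga_+=\emptyset$. Put
\[
\Psi(r)=\|\DD(u)\|_{L_2(B_r)}+\|u\|_{L_{2^*}(B_r)}+\|p\|_{L_2(B_r)},\qquad b_r=\nabla\Delta^{-1}(p\mathbf 1_{B_r\cap\Om_t}).
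\]
The field $b_r$ is defined on $\R^N$ and satisfies
\[
\|\nabla b_r\|_{L_2}+\|b_r\|_{L_{2^*}}+r^{-1}\|b_r\|_{L_2}\le C\|p\|_{L_2(B_r)}.
\]
Use $\chi(\cdot/L)b_r$ in \eqref{W}, where $\chi$ is a cut-off, and let $L\to\infty$. The term with $p\,b_r\cdot\nabla(\chi(\cdot/L))$ tends to zero, because $b_r\in L_2$ and the gradient of the cut-off is bounded in $L_N\cap L_\infty$. This gives $\|p\|_{L_2(B_r)}\le CZ_r$, and so by \eqref{KS}
\begin{equation}\label{Psi}
\Psi(r)\le CZ_r.
\end{equation}

Next let $\Lambda\ge4$. Let $\zeta$ equal $1$ on $B_r$, vanish outside $B_{\Lambda r}$, and be affine in the logarithm of the radius in between. Then
\[
\theta:=\|\nabla\zeta\|_{L_N}=C(\log\Lambda)^{1/N-1}
\]
is small when $\Lambda$ is large. Testing \eqref{W} with $\zeta^2u$ and using H\"older's inequality, we get
\[
\|\zeta\DD(u)\|_2^2\le C\theta\,\Psi(\Lambda r)^2+C\Lambda r\|\pa_tu\|_2\Psi(\Lambda r).
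\]
Inequality \eqref{KS} applied to $\zeta u$, and \eqref{W} tested with $\zeta b_r$, give respectively
\begin{align*}
\|u\|_{L_{2^*}(B_r)}&\le C\|\zeta\DD(u)\|_2+C\theta\,\Psi(\Lambda r),\\
\|p\|_{L_2(B_r)}&\le C\|\zeta\DD(u)\|_2+C\theta\,\Psi(\Lambda r)+C\Lambda r\|\pa_tu\|_2.
\end{align*}
These constants do not depend on $\Lambda$. Hence $\Psi(r)\le C\theta^{1/2}\Psi(\Lambda r)+C_\Lambda r\|\pa_tu\|_2$.

Fix $\Lambda$ so that $C\theta^{1/2}\le1/2$, and fix $r_0$ with $X(U_j\cap\Om,t)\subset B_{r_0}$. Iteration gives
\[
\Psi(r_0)\le2^{-i}\Psi(\Lambda^ir_0)+C(\Lambda/2)^i\|\pa_tu\|_2\qquad(i\ge1).
\]
With $\Lambda^ir_0\approx\rho$ and \eqref{Psi}, we obtain $\Psi(r_0)\le C\rho^{-\kappa}Z_\rho$, where $\kappa=\log2/\log\Lambda$. Korn's second inequality on the patch finishes the proof.
\end{proof}

\begin{proof}[Proof for $N=2$]
Let $\dot W_m$ be the space of fields on $\Om$ with gradient in $L_m$, modulo constants. By (G)(ii), the maps $\ph\mapsto\nabla\CE\ph$ and $F\mapsto(\Delta^{-1}\Di F)|_\Om$ make it a retract of $L_m(\R^2)^{2\times2}$. So the spaces $\dot W_m$, $1<m<\infty$, form a complex interpolation scale, and so do their duals. Consider the operator
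\[
(w,\pi)\longmapsto\Big(\ph\mapsto\int\TT(w,\pi):\nabla\ph,\ \ \di w\Big),\qquad\dot W_m\times L_m\to(\dot W_{m'})'\times L_m.
\]
Korn's inequality extends to $\dot W_2$ by density, and $\di:\dot W_2\to L_2$ is onto. So this operator is invertible for $m=2$. \v Sne\u\i berg's theorem \cite{Sne} states that an operator which is bounded on a complex interpolation scale, and invertible at one interior point, is invertible at nearby points. We thus obtain invertibility for some $m>2$. The corresponding operator on $\Om_t$, pulled back to $\Om$, differs from this one by $O(\delta)$. It is therefore invertible with a uniform bound.

If $\R^2\setminus\Om$ is bounded and nonempty, let $\mathcal F(\ph)$ be the flux of $\ph$ through the free surface. It vanishes on constants. In this case we also need the operator
\[
(w,\pi,c)\longmapsto\Big(\ph\mapsto\int\TT(w,\pi):\nabla\ph-c\,\mathcal F(\ph),\ \ \di w,\ \ \mathcal F(w)\Big),\qquad c\in\R.
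\]
A point source placed outside $\overline\Om$ is a solenoidal element of $\dot W_2$ with nonzero flux. So $(\di,\mathcal F)$ maps $\dot W_2$ onto $L_2\times\R$, and the same argument applies.

We next choose a constant $\bar p$ such that
\begin{equation}\label{p2}
\|p-\bar p\|_{L_2(B_{2\rho})}\le CZ_\rho.
\end{equation}
There are three cases.
\begin{enumerate}
\item[(a)] $B_{2\rho}\subset\Om_t$. Let $\bar p$ be the mean of $p$ over $B_{2\rho}$.
\item[(b)] $B_{2\rho}$ meets the complement of $\Om_t$, which is bounded. As $\rho$ is large, we may replace $\rho$ by $3\rho$ and assume that the complement lies in $B_\rho$. Let $\bar p$ be the mean of $p$ over $B_{2\rho}\cap\Om_t$.
\item[(c)] $B_{2\rho}$ meets the complement of $\Om_t$, which is unbounded. Then $|B_{4\rho}\setminus\Om_t|\ge c\rho^2$ by (G)(iii). Let $\bar p=0$.
\end{enumerate}
In each case $(p-\bar p)\mathbf 1_{B_{2\rho}\cap\Om_t}$ is the restriction to $\Om_t$ of a function of mean zero on $B_{4\rho}$ with comparable $L_2$ norm. In case (c) one adds a constant on $B_{4\rho}\setminus\Om_t$. Write this function as the divergence of a field in $W^1_{2,0}(B_{4\rho})^2$, and use that field in \eqref{W}. This proves \eqref{p2}.

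Let $\zeta$ equal $1$ on $B_\rho$, with support in $B_{2\rho}$ and $|\nabla\zeta|\le C/\rho$. Let $\bar u$ be the mean of $\CE_tu$ over $B_{2\rho}$, and put $w=\zeta(u-\bar u)$ and $\pi=\zeta(p-\bar p)$. Normalize a test field $\ph\in\dot W_{m'}$ so that $\CE_t\ph$ has mean zero on $B_{2\rho}$. The Sobolev--Poincar\'e inequality in the ball gives
\[
\|u-\bar u\|_{L_m(B_{2\rho})}\le C\rho^{2/m}\|\nabla u\|_2,\qquad\|\ph\|_{L_2(B_{2\rho})}\le C\rho^{2/m}\|\nabla\ph\|_{m'}.
\]
Since $\nabla u$ and $p$ are locally bounded, we may test \eqref{W} with $\zeta\ph$. By \eqref{p2},
\[
\Big|\int\TT(w,\pi):\nabla\ph-\bar p\int\di(\zeta\ph)\Big|\le C\rho^{2/m-1}Z_\rho\|\nabla\ph\|_{m'},\qquad\|\di w\|_m\le C\rho^{2/m-1}Z_\rho.
\]
The term with $\bar p$ vanishes in cases (a) and (c), and we use the first operator. In case (b) it equals $\bar p\,\mathcal F(\ph)$, and we use the second. There $\mathcal F(w)=\mathcal F(u)=0$, because the flux of $u$ through large circles is constant and $u\in L_2$. In all cases $\|\nabla w\|_m\le C\rho^{2/m-1}Z_\rho$. This proves \eqref{nc} with $\kappa=1-2/m$.
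\end{proof}

\subsection{A stationary estimate}
\begin{lemm}\label{lem:stat}
For almost every $t$,
\[
\|\nabla u\|_{W^1_q(\dOm)}\le C\|\pa_tu\|_q+C\Big(\sum_j\|\nabla u\|_{L_2(U_j)}^q\Big)^{1/q}.
\]
\end{lemm}

\begin{proof}
Let $(w,\pi)$ be a time-independent pair in $\LL$ of class $W^2_q\times W^1_q$ in each phase. Assume that $w$ has no jump and vanishes on the bottom, and let $h$ be its stress datum. Lemma \ref{lem:layer}, applied to $\chi(t)(w,\pi)$ with a cut-off $\chi$ and $R=\chi w$, gives
\[
\|w\|_{W^2_q}+\|\nabla\pi\|_{L_q}\le C\big(\|\Di\TT(w,\pi)\|_{L_q}+\|(\di w,h)\|_{W^1_q}+\|w\|_{L_q}\big).
\]
Take $w=\sum\iota_j(\zeta_j(u-\bar u_j))$ and $\pi=\sum\iota_j(\zeta_j(p-\bar p_j))$, where $\bar u_j$ is the mean of $u$ over $U_j\cap\Om$. Put $S=\|\nabla u\|_{W^1_q(\dOm)}+\|\nabla p\|_q$. At a fixed time the terms $f,g,h$ of $\CN[a]z$ contribute at most $C\delta S$. With the Poincar\'e inequality on the patches, we obtain
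\[
S\le C\|\pa_tu\|_q+C\delta S+C\Big(\sum_j\|(\nabla u,p-\bar p_j)\|_{L_q(U_j)}^q\Big)^{1/q}.
\]
On each component of $U_j\cap\dOm$ we have $\|F\|_{L_q}\le\theta\|\nabla F\|_{L_q}+C_\theta\|F\|_{L_2}$. So, after absorbing a small multiple of $S$, we may replace $L_q(U_j)$ by $L_2(U_j)$ in the last sum. Finally, as in \eqref{necas}, identity \eqref{W} gives $\|p-\bar p_j\|_{L_2(U_j)}\le C\|(\pa_tu,\nabla u)\|_{L_2(U_j)}$.
\end{proof}

\subsection{Construction of the global solution}
\begin{proof}[Proof of Theorem \ref{thm:global}]
With $\kappa$ from Proposition \ref{prop:nc}, set
\[
\gamma=\frac\kappa2\Big(1-\frac2q\Big),\qquad\omega(t)=(1+t)^{(1+\gamma)/2},\qquad\CK(T)=\Big(\int_0^T\omega^2\|u\|_\sharp^2\,dt\Big)^{1/2}.
\]
Since $\omega^{-1}\in L_2(\R_+)$, there is $\delta_1\in\,]0,1[$ such that $\CK(T)\le\delta_1$ implies both \eqref{small} and $|a|_{]0,T[}\le\delta_0/2$. We claim that it also implies $\CK(T)\le C\ep$.

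Interpolate between \eqref{nc} and $\sum_j\|\nabla u\|_{L_2(U_j)}^2\le C\|\nabla u\|_2^2$. This gives
\[
\Big(\sum_j\|\nabla u\|_{L_2(U_j)}^q\Big)^{1/q}\le C\rho^{-2\gamma}Z_\rho.
\]
For $N\ge3$ we also have $\|u\|_\infty\le C\sup_j\|u\|_{L_2(U_j)}+C\|\nabla u\|_\infty$. Choose $\rho=(1+t)^{1/2}$. Lemma \ref{lem:stat} and Proposition \ref{prop:nc} yield
\begin{equation}\label{last}
\omega\|u\|_\sharp\le C\omega\|\pa_tu\|_q+C(1+t)^{(1-\gamma)/2}\|\nabla u\|_2+C(1+t)^{(2-\gamma)/2}\|\pa_tu\|_2.
\end{equation}
By \eqref{decay} with $s'=1-\gamma<s$, the last two terms have norm at most $C\ep$ in $L_2(0,T)$. Since $1+\gamma\le2-\gamma$, the same estimate gives $\|\omega\pa_tu\|_{L_2(0,T;L_2)}\le C\ep$. So \eqref{utq} bounds the first term in \eqref{last} by $C\ep(1+\delta_1)$. This proves the claim.

Let $T^*$ be the supremum of the $T$ such that the solution exists on $]0,T[$ with $\CK(T)\le\delta_1$. Then $T^*>0$ by Theorem \ref{thm:local}. Take $\ep$ so small that $C\ep\le\delta_1/2$, and suppose that $T^*<\infty$. By \eqref{ek} the solution belongs to $\EE(0,T^*)$, so Proposition \ref{prop:cont} extends it beyond $T^*$. As $\CK$ is continuous and $\CK(T^*)\le\delta_1/2$, this contradicts the definition of $T^*$.

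Hence the solution is global and $\CK(\infty)\le C\ep$. Together with Proposition \ref{prop:decay}, this is \eqref{main}. Uniqueness follows from Proposition \ref{prop:cont}, and the injectivity of $X$ was shown in Section \ref{sec:decay}. Finally $\pa_ta=\nabla u\in L_1(\R_+;W^1_q(\dOm))$, so $a(t)$ converges.
\end{proof}

\appendix
\section{On the geometric assumptions}\label{app}

\subsection{Domains satisfying (G)}
An unbounded John domain is an increasing union of bounded John domains $\Om_k$ with a common John constant and $|\Om_k|\to\infty$. The whole space, exterior Lipschitz domains and Lipschitz epigraphs are examples. Write $(\cdot)_k$ for the mean over $\Om_k$. With constants independent of $k$, we have
\[
\|\nabla\ph-(\nabla\ph)_k\|_{L_2(\Om_k)}\le C\|\DD(\ph)\|_{L_2(\Om_k)},\qquad\|\ph-(\ph)_k\|_{L_{2^*}(\Om_k)}\le C\|\nabla\ph\|_{L_2(\Om_k)},
\]
the second for $N\ge3$; see \cite{ADM,DRS} and \cite{Boj}. If $\ph\in W^1_2(\Om)^N$, both means tend to zero. So Fatou's lemma gives \eqref{KS} for $N\ge3$, and (G)(i) for $N=2$. These inequalities pass to finite unions by addition, which covers aperture domains and domains with several conical ends.

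For $N=2$, (G)(ii) holds in a Lipschitz epigraph by reflection across the graph, and in an exterior domain by a local extension which preserves constants. More generally, Jones' operator for unbounded $(\varepsilon,\infty)$ domains can be used \cite{Jon,Chua}. Condition (G)(iii) is clear for epigraphs and exterior domains.

\subsection{A domain where \eqref{weak} fails}
Let $\Om=\{\zeta^{3/2}:\operatorname{Re}\zeta>1\}\subset\mathbb C$, with $\Ga_+=\pa\Om$ and $\Ga=\emptyset$. This is a smooth Lipschitz epigraph, so Theorem \ref{thm:global} applies. The function $\theta(z)=\operatorname{Re}z^{2/3}-1$ is harmonic and vanishes on $\pa\Om$, and $\nabla\theta\in L_q$ for $q>6$. By cut-offs and the Poincar\'e inequality on annuli, it solves \eqref{weak} with $F=0$. So uniqueness in \eqref{weak} fails for these $q$.

\subsection{The free strip}
\begin{prop}\label{prop:strip}
Let $\Om=\R\times\,]-1,1[$, $\Ga_+=\pa\Om$, $\Ga=\emptyset$ and $\eta=\mu=1$. There is a smooth $v_0\in\CD_0$ of bounded support such that the solutions $u^\ep$ with data $\ep v_0$ satisfy
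\[
\lim_{\ep\to0}\ep^{-1}\int_0^T\|\nabla u^\ep\|_\infty\,dt\ge cT^{1/3}\qquad\text{for large }T.
\]
In particular \eqref{main} fails.
\end{prop}

\begin{proof}
Fix $T$. By \eqref{ek} and Proposition \ref{prop:cont}, $u^\ep$ exists on $]0,T[$ for small $\ep$. By Lemma \ref{lem:N}, $u^\ep/\ep$ converges in $\EE(0,T)$ to the linear solution $U$. So it suffices to show that $W=\int_0^TU\,dt$ satisfies $\|\nabla W\|_\infty\ge cT^{1/3}$.

Take $v_0=(-\pa_2\psi,\pa_1\psi)$ with $\psi=\Theta(x_1)+\frac12(x_2^2-1)\Theta''(x_1)$, where $\Theta'\in C_c^\infty(\R)$ and $\int\Theta'=1/2$. Then $v_0\in\CD_0$ and $\int_\Om v_0\cdot e_2=1$. Let $\chi_\rho(x_1)=\chi(x_1/\rho)$, with a cut-off $\chi$ equal to $1$ near $0$. The field
\[
\ph_\rho=\big(-x_2\chi_\rho',\ \chi_\rho+\tfrac12x_2^2\chi_\rho''\big)
\]
is solenoidal, and $\|\DD(\ph_\rho)\|_2\le C\rho^{-3/2}$. For large $\rho$, the equation and the energy identity give
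\[
(U(t),\ph_\rho)_\Om=1+O(t^{1/2}\rho^{-3/2}).
\]
Choose $\rho=MT^{1/3}$ with $M$ large. Then $(W,2\ph_\rho-\ph_{2\rho})_\Om\ge T/2$. The field $2\ph_\rho-\ph_{2\rho}$ is bounded, has integral zero, and is supported in $|x_1|\le C\rho$. Hence $T/2\le C\rho^2\|\nabla W\|_\infty$.
\end{proof}

\end{document}
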